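\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of Chan's smoothness criterion for the Navier--Stokes equations along the streamlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract:}
C.~H.~Chan proved by De Giorgi iteration that a suitable weak solution of the Navier--Stokes equations on $(0,T]\times\R^3$ is smooth if $F=\Div(u/|u|)$ satisfies $|u\cdot\nabla F|\leqslant A|u|^{\gamma}|F|$ with $0<\gamma<\frac13$. We give a short proof, valid for every real $\gamma$. One integration by parts shows that the hypothesis forces $F$ to vanish. The pressure then drops out of the $L^q$ energy identities, and $|u|$ obeys a maximum principle.}

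\vskip0.2cm\noindent{\bf Keywords:} Navier--Stokes equations, regularity criterion, streamlines, maximum principle

\section{Introduction}

The velocity $u$ and the pressure $P$ of a viscous incompressible fluid filling $\R^3$ satisfy
\begin{equation}\label{NS}
\partial_t u-\Delta u+\Div(u\otimes u)+\nabla P=0,\qquad \Div u=0.
\end{equation}
Global weak solutions of finite energy go back to Leray~\cite{Leray} and Hopf~\cite{Hopf}. They are known to be smooth under various extra conditions, such as the integrability conditions of Prodi~\cite{Prodi} and Serrin~\cite{Serrin}, or the condition of Constantin and Fefferman~\cite{CF} on the direction of the vorticity. Vasseur~\cite{Vasseur2} considered the direction of the velocity, and obtained smoothness from an integrability condition on
\begin{equation}\label{F}
F=\Div\Big(\frac{u}{|u|}\Big)=-\frac{u\cdot\nabla|u|}{|u|^2}.
\end{equation}
Chan~\cite{Chan} replaced this condition by a pointwise bound on the derivative of $F$ along the streamlines,
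\begin{equation}\label{H}
|u\cdot\nabla F|\leqslant A\,|u|^{\gamma}\,|F|,
\end{equation}
with $0<\gamma<\frac13$. His proof combines the De Giorgi method of~\cite{Vasseur1} with a decomposition of the pressure, the John--Nirenberg inequality, and the partial regularity theorem of~\cite{CKN}. Chan and Yoneda~\cite{CY} refined that method to treat a variant in which $\gamma=1$, the bound is imposed only where $|F|$ is large, and $u$ satisfies an additional weak-$L^\alpha$ condition. We do not consider their variant. Our purpose is to give a short proof of Chan's theorem, which also removes the restriction on $\gamma$.

\begin{thm}\label{main}
Let $u$ be a suitable weak solution of \eqref{NS} on $(0,T]\times\R^3$ which satisfies \eqref{H} for some $A>0$ and $\gamma\in\R$. Then $u$ is smooth on $(0,T]\times\R^3$.
\end{thm}

We need \eqref{H} only on open subsets of $(0,T)\times\R^3$ where $u$ is smooth and nonzero. Both sides are continuous on such a set, so it does not matter whether \eqref{H} is assumed everywhere or almost everywhere, with classical or with weak derivatives.

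A \emph{Leray--Hopf solution} on $[s,T]$ is a distributional solution $u\in L^\infty(s,T;L^2)\cap L^2(s,T;\dot H^1)$, weakly continuous from $[s,T]$ to $L^2$, such that
\begin{equation}\label{EI}
\tfrac12\|u(t)\|_{L^2}^2+\int_s^t\|\nabla u\|_{L^2}^2\,d\tau\leqslant\tfrac12\|u(s)\|_{L^2}^2\qquad\text{for all } t\in[s,T].
\end{equation}
Its pressure is $P=\sum R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms. A \emph{suitable weak solution} is a Leray--Hopf solution on $[0,T]$ for which
\begin{equation}\label{LEI}
(\partial_t-\Delta)\frac{|u|^2}{2}+\Div\Big(\Big(\frac{|u|^2}{2}+P\Big)u\Big)+|\nabla u|^2\leqslant0
\end{equation}
holds in distributions on $(0,T)\times\R^3$. Finally, we call a solution \emph{regular} on an open time interval $I$ if $u,P\in C^\infty(I;H^m(\R^3))$ for every $m$. Theorem~\ref{main} is a consequence of the following statement.

\begin{prop}\label{max}
Let $u$ be a regular solution of \eqref{NS} on $I$ which satisfies \eqref{H} wherever $u\neq0$. Then $u\cdot\nabla|u|^2=0$ on $I\times\R^3$, and $\|u(t)\|_{L^\infty}$ is nonincreasing on $I$.
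\end{prop}

Thus \eqref{H} is much more restrictive than it appears: it holds only when the speed is constant on each streamline. The reason to expect this is that \eqref{H} prevents $F$ from changing sign along a streamline. By \eqref{F} the speed is then monotone there, and Poincar\'e recurrence for the volume-preserving flow of $u(t,\cdot)$ leaves it no room to vary.

The proof itself uses no dynamics, and borrows two ideas. The first is to integrate the divergence of a field $g(|u|)\psi(F)u$, where $g$ is a cutoff and $\psi$ approximates the sign function. This comes from Step five of~\cite{Chan}, where the width of the transition of $\psi$ is tied to the level of the cutoff. The new point is to keep the cutoff fixed and send the width to zero, which turns an estimate of $F$ into the identity $F=0$. The second idea is that the pressure enters the $L^q$ energy identities only through $u\cdot\nabla|u|$. This is the basis of~\cite{Vasseur2} (see also~\cite{TY}), and we also follow the standard continuation argument used there.

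Section~2 recalls the classical local theory and deduces Theorem~\ref{main} from Proposition~\ref{max}. The proposition is proved in Section~3.

\section{Basic setting}

The only result on \eqref{NS} that we quote is local existence with weak--strong uniqueness. It is due to Leray~\cite{Leray}; see \cite{OP,RRS} for modern accounts.

\begin{thm}[Leray]\label{local}
Let $s\in\R$ and let $a\in H^1(\R^3)$ be divergence free. There are $T^*\in(s,\infty]$ and a solution $v\in C([s,T^*);H^1)$ of \eqref{NS} with $v(s)=a$, regular on $(s,T^*)$, such that:
\begin{itemize}
\item if $T^*<\infty$, then $\|v(t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$;
\item every Leray--Hopf solution on $[s,T]$ which equals $a$ at time $s$ coincides with $v$ on $[s,T]\cap[s,T^*)$.
\end{itemize}
\end{thm}

The next property is standard, and is often made part of the definition of a Leray--Hopf solution. We include the proof, which is our only use of suitability.

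\begin{lem}\label{restart}
A suitable weak solution is a Leray--Hopf solution on $[s,T]$ for almost every $s\in(0,T)$.
\end{lem}

\begin{proof}
On $(0,T)\times\R^3$ we have $u\in L^2\cap L^{10/3}\subset L^3$ by the Sobolev inequality, and hence $P\in L^{3/2}$. So $|u|^2$, $|u|^3$ and $|P||u|$ are integrable. Test \eqref{LEI} with $\theta(t)\chi(x/R)$, where $\theta,\chi\geqslant0$ are test functions and $\chi=1$ near $0$, and let $R\to\infty$. The terms with derivatives of $\chi$ tend to zero, so
\[
E(t)=\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2\,d\tau
\]
satisfies $E'\leqslant0$ in distributions. Hence $E$ is nonincreasing on a set $S\subset(0,T)$ of full measure. By weak continuity of $u$, the function $E$ is lower semicontinuous. Therefore $E(t)\leqslant E(s)$ for $s\in S$ and all $t\in[s,T]$, which is \eqref{EI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{max}]
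For almost every $s\in(0,T)$, the conclusion of Lemma~\ref{restart} holds and $u(s)\in H^1$. Fix such an $s$ and apply Theorem~\ref{local} with $a=u(s)$. If $T^*\leqslant T$, then $v=u$ on $(s,T^*)$, so $v$ satisfies \eqref{H}. By Proposition~\ref{max}, $\|v(t)\|_{L^\infty}$ is nonincreasing on $(s,T^*)$, which contradicts its blow-up at $T^*$. Hence $T^*>T$, and $u=v$ is smooth on $(s,T]\times\R^3$. Since $s$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{max}}

\noindent{\bf Step one: $F$ vanishes.}
Fix $t\in I$ and $\delta>0$, and put $w=(|u|-\delta)_+$. Since $u(t)\in H^2$ tends to zero at infinity, $K=\{|u|\geqslant\delta\}$ is a compact subset of the open set $\{u\neq0\}$, where $F$ is smooth. For $n\geqslant1$, the field $w^2\arctan(nF)\,u$, extended by zero outside $K$, is therefore $C^1$ with compact support. By \eqref{F} and $\Div u=0$,
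\[
\Div\big(w^2\arctan(nF)\,u\big)=-2w|u|^2F\arctan(nF)+w^2\,\frac{n\,u\cdot\nabla F}{1+n^2F^2}.
\]
Integrating and using \eqref{H}, we obtain
\[
2\int_K w|u|^2F\arctan(nF)\,dx\leqslant A\int_K w^2|u|^\gamma\,\frac{n|F|}{1+n^2F^2}\,dx .
\]
The last fraction is at most $\frac12$, and it tends to $0$ as $n\to\infty$ at every point, including those where $F=0$. The functions $w$, $|u|$, $|u|^\gamma$ and $F$ are bounded on $K$. Dominated convergence on both sides gives
\[
\pi\int_K w|u|^2|F|\,dx\leqslant0 .
\]
So $F=0$ on $\{|u|>\delta\}$ for every $\delta>0$. By \eqref{F}, we get
\begin{equation}\label{zero}
u\cdot\nabla|u|^2=0
\end{equation}
wherever $u\neq0$. Where $u=0$, this identity is trivial.

\medskip
\noindent{\bf Step two: the maximum principle.}
Let $k\geqslant1$ be an integer. The field $|u|^{2k}u$ belongs to every $H^m$. By \eqref{zero}, it is divergence free and pointwise orthogonal to $(u\cdot\nabla)u$. When we multiply \eqref{NS} by this field and integrate, the pressure and the convection terms therefore vanish, leaving
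\[
\frac1{2k+2}\,\frac{d}{dt}\int_{\R^3}|u|^{2k+2}\,dx
=-\int_{\R^3}\Big(|u|^{2k}|\nabla u|^2+\frac k2\,|u|^{2k-2}\big|\nabla|u|^2\big|^2\Big)\,dx\leqslant0 .
\]
Thus $\|u(t_2)\|_{L^{2k+2}}\leqslant\|u(t_1)\|_{L^{2k+2}}$ for $t_1<t_2$ in $I$. Since $u(t_1)$ and $u(t_2)$ lie in $L^2\cap L^\infty$, letting $k\to\infty$ gives $\|u(t_2)\|_{L^\infty}\leqslant\|u(t_1)\|_{L^\infty}$. \qed

\end{document}
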